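\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\bb}{\mathbf b}
\newcommand{\Lh}{\widehat L}

\title{Thomas--Yau Uniqueness by Generic Perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Imagi's two generalizations of the Thomas--Yau uniqueness theorem, to arbitrarily immersed special Lagrangians and to minimal Lagrangians in K\"ahler--Einstein manifolds. Earlier proofs construct a particular Hamiltonian perturbation with no intersection point of index $0$. We show, by the volume estimate behind Sard's theorem, that no construction is needed: most small perturbations have no intersection point of index $0$ or $n$.
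\end{abstract}

\section{Introduction}
The purpose of this paper is to simplify the proof of Imagi's uniqueness theorems \cite{Im}, which extend that of Thomas and Yau \cite[Theorem 4.3]{TY}. The main one \cite[Theorem 1.1]{Im} reads as follows. Its terms are defined in \S\ref{sec:phase} and \S\ref{sec:floer}.

\begin{thm}\label{main}
Suppose that $L_1,L_2$ are closed irreducibly-immersed special Lagrangians, of any phases, in a K\"ahler manifold $X$ with a holomorphic volume form. If an object of $H\cF(X)$ supported near $L_1$ is isomorphic to an object supported near $L_2$, then $L_1$ and $L_2$ are the same subset of $X$.
\end{thm}

\begin{rem}
{\bf(i)} The K\"ahler form is only $C^\infty$, and the self-intersections of $L_1,L_2$ are unrestricted. The detailed version \cite[Corollary 6.3 (ii)]{Im} carries side conditions which permit a reduction to the real analytic case. We do not need them.

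{\bf(ii)} The overall plan is due to Thomas and Yau: if $L_1\ne L_2$, perturb away the intersection points of index $0$, and contradict the nonvanishing of $HF^0$. They perturb by Morse theory. Imagi uses instead the \L{}ojasiewicz estimates of Imagi, Joyce and Oliveira dos Santos \cite[Theorem 4.7]{IJO}, together with the linearized Maslov form. He must then approximate the K\"ahler structure by analytic ones and deform $L_1,L_2$ accordingly, by theorems of Kodaira--Spencer, Moser and McLean. He excludes unequal phases separately, using the nonvanishing of $HF^n$. None of these steps occurs in our proof of Theorem \ref{main}.

{\bf(iii)} The shortest earlier argument we know is that of Li \cite[\S2.1]{Li}, for Lagrangians which are embedded or have only transverse double points. He linearizes the phase, solves a Poisson equation on $L_1$ so as to raise the phase near $L_1\cap L_2$, and extends the solution to a Hamiltonian on $X$. For a general immersion such an extension need not exist, so this does not give Theorem \ref{main}. We linearize nothing, solve no equation and extend no function. In exchange we quote one classical fact, Aronszajn's unique continuation theorem.
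\end{rem}

Our perturbation removes the indices $0$ and $n$ at the same time. It therefore yields also the second theorem of Imagi \cite[Theorem 1.3]{Im}, including the case $k=n$ in which the grading cannot tell these indices apart.

\begin{thm}\label{KE}
Suppose that $X$ is K\"ahler--Einstein, of complex dimension $n$, and has a $\Z_k$-grading with $n\le k\le\infty$. Let $L_1,L_2$ be closed irreducibly-immersed graded minimal Lagrangians whose gradings agree on $L_1\cap L_2$. Let $\bb_1,\bb_2$ be objects supported near them, with $HF^0(\bb_1,\bb_1)$ and $HF^n(\bb_1,\bb_1)$ nonzero. If $\bb_1\cong\bb_2$, or if $k\ge2n-1$ and $\bb_1$ is isomorphic to a shift of $\bb_2$, then $L_1=L_2$.
\end{thm}

Here is the idea. Let $L_1\ne L_2$ have the same phase, and move $L_1$ by a Hamiltonian isotopy of size $t$. The phases now differ by $O(t)$, so at an intersection point of index $0$ or $n$ the two tangent spaces are within $O(t)$ of each other. But such near-tangencies are rare. Suppose for instance that $L_2=\R^n$, that $L_1$ is the graph of $w$ over a ball, and that we move it to the graph of $w-a$, where $a\in\R^n$ and $|a|\le t$. A near-tangency is a point with $w=a$ and $dw=O(t)$. The Jacobian of $w$ is $O(t^n)$ at these points, so the values of $a$ for which they occur fill a volume
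\[O(t^n)\cdot\vol\{|w|\le t\}.\]
This is $o(t^n)$, because $\{w=0\}$ has measure zero by unique continuation. Hence most $a$ will do.

Averaging over a finite-dimensional family of perturbations is a technique of Arnol'd \cite{Arn}. Li \cite[\S2.2]{Li} applies it, after solving his Poisson equation, to keep intersection points off a set of volume $\ll t^n$. Our observation is that at the points of index $0$ or $n$ the Jacobian supplies the factor $t^n$ by itself. The same mechanism, a trace controlling a determinant, underlies the Alexandrov--Bakelman--Pucci estimate \cite[\S9.1]{GT}.

We fix our conventions on phases and indices in \S\ref{sec:phase}. In \S\ref{sec:min} we prove two lemmas on minimal Lagrangians, of which Theorem \ref{main} uses only the first. In \S\ref{sec:floer} we list what we need from Floer theory. The perturbation is made in \S\ref{sec:pert}, and both theorems are deduced in \S\ref{sec:concl}.

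\section{Phases and Indices}\label{sec:phase}
Throughout, $(X,\omega,J)$ is a K\"ahler manifold of complex dimension $n\ge1$ with canonical bundle $K_X$. The letter $C$ denotes constants which may change from line to line.

A {\it closed immersed Lagrangian} is a Lagrangian immersion $\iota:\Lh\to X$ of a closed manifold. We refer to it by its image $L$, and call it {\it irreducibly immersed} if $\Lh$ is connected. The {\it sheet} through $x\in\Lh$ is the image of a small neighbourhood of $x$. An {\it intersection pair} of $L_1,L_2$ is a point $(x,y)\in\Lh_1\times\Lh_2$ with $\iota_1(x)=\iota_2(y)$.

We use the gradings of \cite{Sd} and \cite[\S2]{Im}, written in terms of phases:

\begin{dfn}
Let $\Omega_L^2$ be the unit section of $\iota^*K_X^2$ which is positive on $(e_1\wedge\cdots\wedge e_n)^{\otimes2}$ for every basis $e_1,\dots,e_n$ of a tangent space to $L$.

A {\it $\Z$-grading} of $X$ (the case $k=\infty$) is a nowhere-zero section $\Psi$ of $K_X^2$. A {\it grading} of $L$ is then a smooth function $\theta:\Lh\to\R$, the {\it phase}, with $\Psi/|\Psi|=e^{2i\theta}\Omega_L^2$. If $X$ has a holomorphic volume form $\Omega$ we take $\Psi=\Omega^2$, and call $L$ {\it special} if it has a constant phase.

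For $k<\infty$ a {\it $\Z_k$-grading} of $X$ is a $k$th root $K_X^{2/k}$ of $K_X^2$. A {\it grading} of $L$ is then a section $\alpha$ of $\iota^*K_X^{2/k}$ with $\alpha^k=\Omega_L^2$. Given a local unit section $\sigma$ of $K_X^{2/k}$, we define the {\it phase} $\theta$, locally and up to $k\pi\Z$, by $\sigma=e^{2i\theta/k}\alpha$. When comparing two Lagrangians we use the same $\sigma$ for both.

A {\it shift} adds a multiple of $\pi$ to the phase. The gradings of $L_1,L_2$ {\it agree on $L_1\cap L_2$} if $\theta_1(x)\equiv\theta_2(y)$ modulo $k\pi$ at every intersection pair. For $k=\infty$ all congruences are to be read as equalities.
\end{dfn}

A grading of $L$ induces, by continuity, a grading of every Lagrangian immersion $C^1$-close to $\iota$.

\begin{dfn}
Let $(x,y)$ be an intersection pair of graded Lagrangians $L_1,L_2$, with tangent spaces $\ell_1,\ell_2$. Its {\it gap} $\gamma(x,y)$ is the greatest distance from a unit vector of $\ell_1$ to $\ell_2$. If the pair is transverse, there are unitary coordinates in which $\ell_1=\R^n$ and $\ell_2=e^{i\phi_1}\R\times\cdots\times e^{i\phi_n}\R$ with $\phi_j\in(0,\pi)$. Its {\it index} is then the class modulo $k$ of the integer
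\[\mu(x,y):=\frac1\pi\bigl(\phi_1+\cdots+\phi_n+\theta_1(x)-\theta_2(y)\bigr).\]
\end{dfn}

The gap keeps the index away from its extreme values:

\begin{lem}\label{index}
At a transverse intersection pair we have
\[\gamma(x,y)\le\pi\mu(x,y)-\theta_1(x)+\theta_2(y)\le n\pi-\gamma(x,y).\]
\end{lem}
\begin{proof}
The gap is $\max_j\sin\phi_j$, and $\sin\phi\le\min\{\phi,\pi-\phi\}$ on $(0,\pi)$. So both $\sum\phi_j$ and $\sum(\pi-\phi_j)$ are at least $\gamma(x,y)$.
\end{proof}

The perturbation will use only the following property of the phases:

\begin{dfn}
Graded Lagrangians $L_1,L_2$ have {\it phase difference} $c\in\R$ if every intersection pair has a neighbourhood in $\Lh_1\times\Lh_2$ on which, for some choice of local phases and some $C$,
\begin{equation}\label{lip}
|\theta_1(x)-\theta_2(y)-c|\le C\dist(\iota_1(x),\iota_2(y)).
\end{equation}
\end{dfn}

Special Lagrangians with constant phases $\theta_1,\theta_2$ satisfy this trivially, with $c=\theta_1-\theta_2$.

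\section{Minimal Lagrangians}\label{sec:min}
Given a holomorphic volume form $\Omega$, rescale the K\"ahler metric conformally so that $\Omega$ has modulus $1$ on unitary frames. In the new metric a special Lagrangian of phase $\theta$ is calibrated by $\mathrm{Re}(e^{-i\theta}\Omega)$ \cite{HL}. Thus special Lagrangians of all phases are minimal for one and the same smooth metric.

We recall Aronszajn's theorem in its vector-valued form \cite[Theorem and Remark 3]{Ar}. On a connected open subset of $\R^n$ let $(h^{ij})$ be a smooth positive-definite matrix function, and $w$ a smooth $\R^m$-valued function with
\begin{equation}\label{aron}
\Bigl|\sum h^{ij}\partial_i\partial_jw\Bigr|\le C(|w|+|dw|).
\end{equation}
If $w$ vanishes to infinite order at a point, then $w\equiv0$. It has the following standard consequence:

\begin{lem}\label{null}
Let $L_1,L_2$ be closed irreducibly-immersed Lagrangians with different images, both minimal for some smooth Riemannian metric on $X$. Then $\iota_1^{-1}(L_2)$ has measure zero in $\Lh_1$.
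\end{lem}
\begin{proof}
At an intersection pair $(x,y)$ take coordinates $(\xi,\eta)\in\R^n\times\R^n$ on $X$ in which the sheet through $y$ is $\{\eta=0\}$. Let $W$ be the set of those pairs for which $\eta\circ\iota_1$ vanishes to infinite order at $x$. It is closed in $\Lh_1\times\Lh_2$, hence compact.

Suppose that $\iota_1^{-1}(L_2)$ has positive measure. Finitely many sheets cover $L_2$, so for one of them the zero set of $\eta\circ\iota_1$ has positive measure and contains a point of Lebesgue density $1$. There $\eta\circ\iota_1$ vanishes to infinite order, since a leading Taylor term would keep it nonzero on a truncated open cone. Thus $W\ne\emptyset$.

At any $(x,y)\in W$ the sheet through $x$ is a graph $\eta=w(\xi)$, where $w$ vanishes to infinite order at the point in question. A graph is minimal exactly when it satisfies a system $\sum h^{ij}\partial_i\partial_jw=B(\xi,w,dw)$, where $(h^{ij})$ is the inverse of its induced metric and $B$ is a fixed smooth function. As $\{\eta=0\}$ is minimal too, we have $B(\xi,0,0)=0$. So \eqref{aron} holds locally, and the two sheets coincide near that point.

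The projections of $W$ to $\Lh_1$ and $\Lh_2$ are therefore open, as well as compact and nonempty. By connectedness they are the whole of $\Lh_1$ and $\Lh_2$. Hence $L_1=L_2$, a contradiction.
\end{proof}

The next lemma serves only for Theorem \ref{KE}. It is the one place where we use real analyticity.

\begin{lem}\label{KElem}
Two graded minimal Lagrangians in a K\"ahler--Einstein manifold whose gradings agree on their intersection have phase difference $0$.
\end{lem}
\begin{proof}
Fix an intersection pair $(x_0,y_0)$ and local phases with $\theta_1(x_0)=\theta_2(y_0)$. Work in a holomorphic chart, and let $s$ be $(dz_1\wedge\cdots\wedge dz_n)^2$ normalized to unit length. Adding the same smooth function on $X$ to both phases does not affect \eqref{lip}, so we may assume $s=e^{2i\theta_j}\Omega_{L_j}^2$ for $j=1,2$.

Write $\nabla s=2i\beta\otimes s$ for the Levi-Civita connection. A Lagrangian $L$ in a K\"ahler manifold is minimal exactly when $\Omega_L^2$ is parallel (see \cite[\S2]{LP}), so $d\theta_j=\iota_j^*\beta$. A K\"ahler--Einstein metric is real analytic in holomorphic coordinates \cite{DK}, and minimal submanifolds for an analytic metric are analytic \cite{Mo}. We parametrize the two sheets analytically, write $p=\iota_1(x)$ and $q=\iota_2(y)$, and consider the analytic function
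\[\delta(x,y):=\theta_1(x)-\theta_2(y)-\beta_q(p-q).\]
It vanishes at $(x_0,y_0)$. With $D\beta$ the coordinate derivative of $\beta$, we have
\[d\delta=(\beta_p-\beta_q)(dp)-(D\beta_q\cdot dq)(p-q),\]
so $|d\delta|\le C|p-q|$. \L{}ojasiewicz's inequality \cite{Lj} says that near a zero of an analytic function $\delta$ we have $|\delta|^r\le C|d\delta|$ for some $r\in(0,1)$. Hence $|\delta|\le C|p-q|$ near $(x_0,y_0)$, which gives \eqref{lip} with $c=0$.
\end{proof}

\section{$HF^0$ Nonvanishing}\label{sec:floer}
The category $H\cF(X)$ is that of \cite[\S4]{Im}. Thus $X$ is $\Z_k$-graded and is compact or convex at infinity, and the coefficients form a Novikov ring $\Lambda$ over a nonzero ring $R$. An object is a closed graded immersed Lagrangian with only transverse double points, together with a bounding cochain and the spin data required by $R$. The morphism spaces $HF^*$ are graded by $\Z_k$, and scalars and isomorphisms have degree $0$.

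We use three properties which are part of the construction of the category. See \cite{AJ,FOOO}, \cite[Theorem 1.3, Remark 1.4 and \S15]{Fuk} and \cite[\S2]{AI}.
\begin{itemize}
\item[\bf(F1)] If the Lagrangians of $\bb_1,\bb_2$ meet transversely and away from their double points, then $HF^*(\bb_1,\bb_2)$ is the cohomology of a complex freely generated by the intersection pairs and graded by their indices.
\item[\bf(F2)] $HF^*(\bb,\bb)$ is the cohomology of a complex made of $H^*(\Lh;R)\otimes\Lambda$ and one generator of degree $\mu(x,y)$ for each self-intersection pair $(x,y)$ with $x\ne y$. The unit is represented by a nonzero cocycle of degree $0$, whose leading term is $1\in H^0(\Lh;R)$.
\item[\bf(F3)] A compactly supported Hamiltonian isotopy of $X$ takes each object to an isomorphic object.
\end{itemize}

\begin{dfn}
Let $L$ be any closed immersed Lagrangian. An object is {\it $\epsilon$-close} to $L$ if its immersion is within $\epsilon$ of $\iota:\Lh\to X$ in the $C^1$ sense and, in case $L$ is given a grading, carries the induced grading. An object is {\it supported near $L$} if for every $\epsilon>0$ it is isomorphic to an object $\epsilon$-close to $L$.
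\end{dfn}

In \cite{Im} the nearby immersions are Hamiltonian deformations of $L$, which we need not assume. The proofs in \S\ref{sec:concl} use a single $\epsilon$, depending only on $X,L_1,L_2$. So one could even let the isomorphism classes of the objects vary with $\epsilon$.

We now show that the unit survives, by the degree argument of \cite[Theorem E]{FOOO} and \cite[\S4]{Im}:

\begin{lem}\label{unit}
Let $L$ be a closed irreducibly-immersed special Lagrangian. If $\epsilon$ is small enough, then $HF^0(\bb,\bb)\ne0$ for every object $\bb$ which is $\epsilon$-close to $L$.
\end{lem}
\begin{proof}
For small $\epsilon$ the phase of $\bb$ has oscillation less than $\pi$. By Lemma \ref{index} each self-intersection pair has $\mu>-1$. The $\Z$-graded complex in (F2) is therefore zero in degree $-1$, and the unit is not a coboundary.
\end{proof}

\section{Generic Perturbation Theorem}\label{sec:pert}
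This section contains the main step. It uses only calculus and Lemma \ref{index}.

\begin{thm}\label{pert}
Let $L_1,L_2$ be closed immersed graded Lagrangians with phase difference $c$, such that $\iota_1^{-1}(L_2)$ has measure zero. Then there are arbitrarily $C^\infty$-small compactly supported Hamiltonians whose time-one maps $\Phi$ have the following property. Every intersection pair of $\Phi\circ\iota_1$ and $\iota_2$ is transverse, and its index is the class of an integer $m$ with
\begin{equation}\label{range}
c<\pi m<c+n\pi.
\end{equation}
\end{thm}

Choose compactly supported functions $H_1,\dots,H_N$ on $X$ whose differentials span $T_p^*X$ at every $p\in L_1$. For $a\in\R^N$ put $|a|:=\max|a_j|$, and let $\Phi_a$ be the time-one Hamiltonian flow of $\sum a_jH_j$. Then for every $p\in L_1$ the map $a\mapsto\Phi_a(p)$ is a submersion at $a=0$.

Let $P$ be the compact set of intersection pairs of $\iota_1$ and $\iota_2$. Any neighbourhood of $P$ contains all intersection pairs of $\Phi_a\circ\iota_1$ and $\iota_2$ once $a$ is small. So it suffices to make the estimates below near one point of $P$, and then pass to a finite cover of $P$.

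We first show that near-tangencies are rare:

\begin{lem}\label{sard}
Fix $A>0$. Call $a$ {\em bad} if $\Phi_a\circ\iota_1$ and $\iota_2$ have an intersection pair which is not transverse or has gap at most $A|a|$. Then the set of bad $a$ with $|a|\le t$ has volume $o(t^N)$ as $t\to0$.
\end{lem}
\begin{proof}
Fix $(x_0,y_0)\in P$. Take coordinates $(\xi,\eta)$ on $X$ in which the sheet through $y_0$ is $\{\eta=0\}$, and put
\[F(a,x):=\eta\bigl(\Phi_a(\iota_1(x))\bigr)\in\R^n.\]
The derivative $\partial_aF(0,x_0)$ is onto. After reordering the $a_j$ we can write $a=(a',a'')\in\R^n\times\R^{N-n}$ with $\partial_{a'}F(0,x_0)$ invertible. The implicit function theorem gives a smooth map $G$ such that, for small $a$ and for $x$ in a closed coordinate ball $D$ about $x_0$,
\[F(a,x)=0\iff a'=G(a'',x).\]
At these points $\partial_xG=-(\partial_{a'}F)^{-1}\partial_xF$, and the first factor is bounded.

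Suppose that $|a|\le t$, and that $a$ is bad because of a pair $(x,y)$ with $x\in D$ and $y$ near $y_0$. Then $a'=G(a'',x)$, and so $|G(0,x)|\le|a'|+C|a''|\le Ct$. If the pair is not transverse, then $\det\partial_xF=0$. If its gap is at most $At$, then $|\partial_xF|\le Ct$, because $d\eta$ vanishes on the tangent space to $L_2$ at $y$. In both cases $x$ lies in the compact set
\[E(a''):=\bigl\{x\in D:\ |G(0,x)|\le Ct,\ \ |\det\partial_xG(a'',x)|\le Ct^n\bigr\},\]
where $C$ is independent of $a$ and $t$. For fixed $a''$ the corresponding values of $a'$ thus lie in the image of $E(a'')$ under $G(a'',\cdot)$. The volume of this image is at most
\[\int_{E(a'')}|\det\partial_xG(a'',x)|\,dx\le Ct^n\vol\{x\in D:|G(0,x)|\le Ct\}.\]
As $t\to0$ the last set decreases to the zero set of $G(0,\cdot)$, which is contained in $\iota_1^{-1}(L_2)$ and so has measure zero. The right-hand side is therefore $o(t^n)$, and it does not depend on $a''$. Integrating over $a''\in[-t,t]^{N-n}$ gives $o(t^N)$.
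\end{proof}

\begin{proof}[Proof of Theorem \ref{pert}]
The phase $\theta_1^a(x)$ of $\Phi_a\circ\iota_1$ is smooth in $(a,x)$, so $|\theta_1^a(x)-\theta_1(x)|\le C|a|$. At an intersection pair $(x,y)$ of $\Phi_a\circ\iota_1$ and $\iota_2$ we have also $\dist(\iota_1(x),\iota_2(y))\le C|a|$. By \eqref{lip} there is therefore a constant $A>0$ such that, for all small $a$ and at all these pairs,
\[|\theta_1^a(x)-\theta_2(y)-c|\le A|a|.\]
Apply Lemma \ref{sard} with this $A$. The cube $\{|a|\le t\}$ has volume $(2t)^N$, so for small $t$ most of its points are not bad. For such a point $a$ every pair is transverse and has gap greater than $A|a|$. Lemma \ref{index} now gives $c<\pi\mu(x,y)<c+n\pi$.
\end{proof}

\section{Conclusions}\label{sec:concl}
Theorem \ref{pert} restricts the degrees in which Floer cohomology can live:

\begin{cor}\label{HF}
For $L_1,L_2,c$ as in Theorem \ref{pert} there is $\epsilon>0$ with the following property. If $\bb_1,\bb_2$ are $\epsilon$-close to $L_1,L_2$, then $HF^*(\bb_1,\bb_2)$ is supported in the classes modulo $k$ of the integers $m$ satisfying \eqref{range}. The same $\epsilon$ serves for all shifts of $L_1,L_2$.
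\end{cor}
\begin{proof}
Fix $\Phi$ as in Theorem \ref{pert}. Under a $C^1$-small change of two transverse graded immersions of closed manifolds, the intersection pairs persist with the same indices and no new ones appear. So for small $\epsilon$ the conclusion of Theorem \ref{pert} holds for the Lagrangians of $\Phi(\bb_1)$ and $\bb_2$. It still holds after a further small generic Hamiltonian isotopy of the first, which takes the finitely many double points of each off the other. Now apply (F3) and (F1). Finally, a shift changes $c$ and every $\pi\mu$ by the same amount.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $L_1\ne L_2$. By Lemma \ref{null}, Corollary \ref{HF} applies to both $(L_1,L_2)$ and $(L_2,L_1)$. Take $\epsilon$ small enough for these two applications and for Lemma \ref{unit}, and take isomorphic objects $\bb_1,\bb_2$ which are $\epsilon$-close to $L_1,L_2$. As $\Lh_1,\Lh_2$ are connected, the gradings of $\bb_1,\bb_2$ are induced by constant phases $\theta_1,\theta_2$ of $L_1,L_2$. By Lemma \ref{unit},
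\[HF^0(\bb_1,\bb_2)\cong HF^0(\bb_2,\bb_1)\cong HF^0(\bb_1,\bb_1)\ne0.\]
So $m=0$ satisfies \eqref{range} both for $c=\theta_1-\theta_2$ and for $c=\theta_2-\theta_1$. This gives $\theta_1<\theta_2<\theta_1$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{KE}]
Suppose that $L_1\ne L_2$. By Lemmas \ref{null} and \ref{KElem}, Corollary \ref{HF} applies with $c=0$. So $HF^*(\bb_1,\bb_2)$ is supported in the classes of $1,\dots,n-1$. If $\bb_1\cong\bb_2$, one of these classes is $0$, contrary to $k\ge n$. If $\bb_1$ is isomorphic to a shift of $\bb_2$, there are $m,m'\in\{1,\dots,n-1\}$ with $m+n\equiv m'$ modulo $k$. But $2\le m+n-m'\le2n-2$, contrary to $k\ge2n-1$.
\end{proof}

\begin{rem}
{\bf(i)} For $c=0$ and $k\ge n$, Theorem \ref{pert} says that no intersection pair has index $0$ or $n$. So for the Lagrangians above we recover also the chain-level statements \cite[Theorems 6.1 and 6.2]{Im}.

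{\bf(ii)} In \cite[Corollary 6.3 (i)]{Im} Theorem \ref{KE} is extended to Lagrangians for which $\Omega_L^2$, normalized by a second Hermitian metric $g$, is parallel for the Chern connection of $g$. Our proof covers these when $\omega$ and $g$ are real analytic. The condition is again $d\theta=\iota^*\beta$ with $\beta$ analytic. For the graph of $du$ in an analytic Darboux chart, its divergence is an analytic elliptic equation of fourth order in $u$, so $L$ is analytic \cite{Mo}. Lemma \ref{KElem} then holds with the same proof, and in Lemma \ref{null} the identity theorem replaces Aronszajn's. The same corollary has a further variant, for $J$-minimal Lagrangians with $g$ not analytic. That variant is not part of Theorems \ref{main} and \ref{KE}, and we do not treat it.
\end{rem}

\end{document}
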